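\documentclass[reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A short proof of the homeomorphism of the Revuz correspondence]{A short proof of the homeomorphism of the Revuz correspondence for finite energy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

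\begin{abstract}
Ooi proved that measures of finite energy integrals converge in energy if and only if their positive continuous additive functionals converge in \(L^2(\PP_{m+\kappa+\nu_0})\), locally uniformly in time. We give a short proof of this theorem for an arbitrary regular Dirichlet form. It rests on one conservation law, read off from the definition of the Revuz measure, and on two inequalities for a fixed starting point. The proof also shows that the Revuz map is bi-Lipschitz for each fixed time horizon.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Positive continuous additive functionals (PCAFs) are the clocks by which a Markov process is time-changed or killed. The Revuz correspondence \cite{R} encodes each PCAF by a smooth measure on the state space. The measure is usually the more explicit of the two objects, so one would like to read the convergence of PCAFs from that of their measures, and conversely.

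Let \((\cE,\cF)\) be a regular Dirichlet form on \(L^2(E;m)\), with Hunt process \(X\), lifetime \(\zeta\), cemetery \(\partial\) and killing measure \(\kappa\). On the class \(\cS_0\) of measures of finite energy integrals, the \(\alpha\)-potentials define the metrics
\[\rho_\alpha(\mu,\nu):=\sqrt{\cE_\alpha(U_\alpha\mu-U_\alpha\nu)}\quad(\alpha>0),\qquad \rho:=\rho_1.\]
Nishimori, Tomisaki, Tsuchida and Uemura \cite{NTTU} introduced \(\rho\) and showed that convergence in \(\rho\) gives almost sure convergence of the PCAFs along a subsequence. Noda \cite{N} estimated the distance between two PCAFs by the uniform distance between their potentials, for processes with transition densities. Ooi \cite{O} found the exact counterpart of \(\rho\) for PCAFs. It involves the functional
\begin{equation}\label{nu0}
\nu_0(f):=\varlimsup_{t\searrow0}\frac1t\int_E f(x)\,\E_x\big[e^{-2\zeta};\ \zeta\le t,\ X_{\zeta-}=\partial\big]\,dm(x),\qquad f\ge0,
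\end{equation}
which in general is not a measure. We also write \(m(f)\) and \(\kappa(f)\) for integrals. For a positive combination \(\lambda\) of \(m,\kappa,\nu_0\) and a random variable \(Z\ge0\), we put \(\E_\lambda[Z]:=\lambda(\E_\cdot[Z])\).

\begin{theorem}[{\cite[Theorem 1.1]{O}}]\label{main}
Let \(A^n,A\) be the PCAFs of \(\mu_n,\mu\in\cS_0\). Then \(\rho(\mu_n,\mu)\to0\) if and only if
\[\lim_{n\to\infty}\E_{m+\kappa+\nu_0}\Big[\sup_{0\le t\le T}|A^n_t-A_t|^2\Big]=0\quad\text{for every }T>0.\]
\end{theorem}

Later work treats measures attached to a nest \cite{OTU1}, Dynkin classes \cite{OTU2,X}, and energy integrals for non-symmetric forms \cite{KOTU}. To our knowledge, the original proof of Theorem \ref{main} is still the only one. It first computes an energy identity, using nests and the theory of the energy functional of excessive functions. It then compares several modes of convergence through contraction estimates and the Fukushima decomposition. Finally, it moves the supremum inside the expectation by a dyadic partition of time, treating \(m\), \(\kappa\) and \(\nu_0\) in turn.

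In this paper we obtain Theorem \ref{main} from the following estimate, which is stronger and easier to prove. Set \(\lambda_\alpha:=\alpha m+\frac{\kappa}{2}+\frac{\nu_0}{2}\).

\begin{theorem}\label{lip}
Let \(A,B\) be the PCAFs of \(\mu,\nu\in\cS_0\). For every \(T>0\), with \(\alpha:=1/T\),
\[\frac15\,\rho_\alpha(\mu,\nu)^2\ \le\ \E_{\lambda_\alpha}\Big[\sup_{0\le t\le T}|A_t-B_t|^2\Big]\ \le\ 320\,\rho_\alpha(\mu,\nu)^2.\]
\end{theorem}

The idea is to prove inequalities under each \(\PP_x\) and to apply \(\lambda_\alpha\) only at the end. For the upper bound, we dominate \(|U_\alpha\mu-U_\alpha\nu|\) by a single potential of no larger energy and use Doob's inequality. For the lower bound, we apply the Markov property at time \(t\) and average over \(t\in[0,T]\). The definitions of \(\kappa\) and \(\nu_0\) are needed only for one conservation law, Lemma \ref{mass}. The proof uses no Fukushima decomposition, no theory of the energy functional, no approximation along nests and no partition of time.

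Several ingredients are known. The energy identity, Proposition \ref{energy}, is \cite[Proposition 1.2]{O}. We reprove it, starting as in \cite{O} from the classical second moment formula. An \(L^1\) description of the Revuz correspondence through \(m+\kappa+\nu_0\) is given in \cite[Appendix A]{OTU1}; Lemma \ref{mass} is a statement of that kind, and we claim no priority for it. The martingale in the upper bound is the one used in the classical construction of PCAFs \cite[\S5.1]{FOT}. The dominating potential is the reduced function of potential theory. Ancona, Lyons and Peres \cite{ALP} used such majorants to control functions of finite energy along paths.

Section \ref{prelim} lists the textbook facts that we use. Section \ref{secenergy} proves the conservation law and the energy identity. Section \ref{secmain} proves the two theorems and identifies the image of \(\cS_0\). Section \ref{secex} contains two examples.

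\section{Preliminaries}\label{prelim}
Throughout, \(E\) is a locally compact separable metric space, \(m\) is a Radon measure of full support, and \((\cE,\cF)\) is a regular symmetric Dirichlet form on \(L^2(E;m)\). We write \(\cE_\alpha:=\cE+\alpha\langle\cdot,\cdot\rangle_m\) and \(\cE_\alpha(w):=\cE_\alpha(w,w)\). Elements of \(\cF\) are taken quasi-continuous, and all functions vanish at \(\partial\). The associated Hunt process has augmented filtration \(\{\cM_t\}\), shifts \(\theta_t\), semigroup \(P_t\) and resolvent \(R_\alpha\).

A positive Radon measure \(\mu\) belongs to \(\cS_0\) if \(\int|w|\,d\mu\le c\sqrt{\cE_1(w)}\) for some \(c\) and all \(w\in\cF\cap C_c(E)\). It is then smooth, and its potential \(U_\alpha\mu\in\cF\) is characterized by
\begin{equation}\label{pot}
\cE_\alpha(U_\alpha\mu,w)=\int_Ew\,d\mu,\qquad w\in\cF
\end{equation}
(\cite[Theorem 2.2.2]{FOT}). For a PCAF \(A\), \(\alpha>0\) and \(f\ge0\), put
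\[U_A^\alpha f(x):=\E_x\Big[\int_0^\infty e^{-\alpha s}f(X_s)\,dA_s\Big],\qquad \wt A_t:=\int_0^te^{-\alpha s}\,dA_s,\qquad u_A:=U^\alpha_A1=\E_\cdot[\wt A_\infty].\]
We use the following standard facts, in which \(f,h\) are non-negative Borel functions.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If \(A\) has Revuz measure \(\mu\), then
\[\lim_{t\searrow0}\frac1t\E_m\Big[\int_0^tf(X_s)\,dA_s\Big]=\int_Ef\,d\mu,\qquad m(U^\alpha_Af)=\int_EfR_\alpha1\,d\mu\le\frac1\alpha\int_Ef\,d\mu\]
(\cite[Theorem 4.1.1]{CF}). The PCAF \(t\wedge\zeta\) has Revuz measure \(m\).
\item\label{F2} If \(\mu\in\cS_0\), then \(u_A\) is a quasi-continuous version of \(U_\alpha\mu\) (\cite[Lemma 5.1.3]{FOT}). An \(m\)-a.e.\ inequality between quasi-continuous functions holds q.e.\ (\cite[Lemma 2.1.4]{FOT}).
\item\label{F3} If \(v\in\cF\) and \(\cE_\alpha(v,w)\ge0\) for all non-negative \(w\in\cF\), then \(v=U_\alpha\eta\) for some \(\eta\in\cS_0\) (\cite[Theorem 2.2.1]{FOT}).
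\item\label{F4} The killing measure is smooth, and it is the rate of jumps from \(E\) to \(\partial\):
\[\PP_{hm}(\zeta\le t,\ X_{\zeta-}\in E)=\int_0^t\kappa(P_sh)\,ds,\]
where \(\PP_{hm}:=\int_E\PP_x(\cdot)\,h(x)\,dm(x)\) (\cite[Lemma 4.5.2]{FOT}; see also \cite[\S4.2]{CF}).
\end{enumerate}

It is clear from \eqref{nu0} that \(\lambda_\alpha\) is monotone, subadditive and positively homogeneous on non-negative functions. It ignores \((m+\kappa)\)-null sets, and in particular polar sets.

Given finitely many PCAFs of measures in \(\cS_0\), we discard a Borel polar set that \(X\) never hits from outside (\cite[Theorems 4.1.1 and 4.2.1]{FOT}). We choose it so that, on its complement, the PCAFs are defined, the functions \(u_A\) are finite and Borel, and the q.e.\ relations in use hold everywhere. Starting points \(x\) always lie in this complement. Functions of the form \(\E_\cdot[Z]\) are universally measurable; \ref{F1} and \ref{F4} extend to them by squeezing between Borel functions.

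Additivity and the strong Markov property give, for each finite stopping time \(\tau\),
\begin{equation}\label{markov}
\wt A_\infty=\wt A_\tau+e^{-\alpha\tau}\wt A_\infty\circ\theta_\tau,\qquad
\E_x[\wt A_\infty\mid\cM_\tau]=\wt A_\tau+e^{-\alpha\tau}u_A(X_\tau).
\end{equation}

\section{A conservation law and the energy of PCAFs}\label{secenergy}
Fix \(\alpha>0\). The next lemma says that the mass supplied by a measure is lost in three ways: by discounting, by a jump to \(\partial\), or by a continuous exit.

\begin{lemma}\label{mass}
Let \(A\) be a PCAF with Revuz measure \(\mu\), let \(f\ge0\) be \(\mu\)-integrable, and put \(h:=U^{2\alpha}_Af\). Then the upper limit defining \(\nu_0(h)\) is a limit, and
\[2\lambda_\alpha(h)=2\alpha\,m(h)+\kappa(h)+\nu_0(h)=\int_Ef\,d\mu.\]
\end{lemma}

\begin{proof}
By the Markov property, \(e^{-2\alpha t}P_th=\E_\cdot[\int_t^\infty e^{-2\alpha s}f(X_s)\,dA_s]\). Hence \(e^{-2\alpha t}P_th\nearrow h\) as \(t\searrow0\), and
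\[h=\E_\cdot\Big[\int_0^te^{-2\alpha s}f(X_s)\,dA_s\Big]+e^{-2\alpha t}P_th.\]
We integrate this against \(m\). By \ref{F1} we have \(m(h)<\infty\), and by symmetry
\[m(P_th)=m(hP_t1)=m(h)-\PP_{hm}(\zeta\le t).\]
Splitting \(\{\zeta\le t\}\) according to whether \(X_{\zeta-}\in E\), using \ref{F4}, and multiplying by \(e^{2\alpha t}/t\), we get
\[\frac1t\E_m\Big[\int_0^te^{2\alpha(t-s)}f(X_s)\,dA_s\Big]
=\frac{e^{2\alpha t}-1}{t}\,m(h)+\frac1t\int_0^t\kappa(P_sh)\,ds+\frac1t\PP_{hm}(\zeta\le t,\ X_{\zeta-}=\partial).\]
Let \(t\searrow0\). The left side tends to \(\int f\,d\mu\) by \ref{F1}. The first term on the right tends to \(2\alpha\,m(h)\). The second tends to \(\kappa(h)\), because \(e^{-2\alpha s}\kappa(P_sh)\nearrow\kappa(h)\) as \(s\searrow0\). All terms are non-negative, so \(\kappa(h)<\infty\) and the third term has a finite limit. This limit is \(\nu_0(h)\), since the weight \(e^{-2\zeta}\) in \eqref{nu0} lies in \([e^{-2t},1]\) on \(\{\zeta\le t\}\).
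\end{proof}

\begin{proposition}\label{energy}
If \(A,B\) are the PCAFs of \(\mu,\nu\in\cS_0\), then
\[\E_{\lambda_\alpha}\big[(\wt A_\infty-\wt B_\infty)^2\big]=\rho_\alpha(\mu,\nu)^2.\]
\end{proposition}

\begin{proof}
By Fubini's theorem and continuity,
\[\wt A_\infty\wt B_\infty=\int_0^\infty(\wt B_\infty-\wt B_s)\,d\wt A_s+\int_0^\infty(\wt A_\infty-\wt A_s)\,d\wt B_s.\]
Under \(\E_x\), the integrands may be replaced by their optional projections (\cite[VI.57]{DM}). By \eqref{markov}, these are \(e^{-\alpha s}u_B(X_s)\) and \(e^{-\alpha s}u_A(X_s)\). Thus
\[\E_\cdot[\wt A_\infty\wt B_\infty]=U^{2\alpha}_Au_B+U^{2\alpha}_Bu_A.\]
By \ref{F2} and \eqref{pot}, \(\int u_B\,d\mu=\int u_A\,d\nu=\cE_\alpha(U_\alpha\mu,U_\alpha\nu)<\infty\). Lemma \ref{mass} therefore shows that \(\E_\cdot[\wt A_\infty\wt B_\infty]\) is \((m+\kappa)\)-integrable, that \eqref{nu0} is a finite limit for this function, and that
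\[\E_{\lambda_\alpha}[\wt A_\infty\wt B_\infty]=\cE_\alpha(U_\alpha\mu,U_\alpha\nu).\]
The same holds for the pairs \((A,A)\) and \((B,B)\). Integrals and finite limits are linear, so expanding the square proves the claim.
\end{proof}

\section{Bi-Lipschitz continuity of the Revuz map}\label{secmain}

\begin{proof}[Proof of Theorem \ref{lip}]
Put \(D:=A-B\), \(\wt D:=\wt A-\wt B\), \(u:=u_A-u_B\), and
\[g(x):=\E_x\Big[\sup_{t\le T}D_t^2\Big],\qquad h(x):=\E_x\big[\wt D_\infty^2\big].\]
By Proposition \ref{energy}, \(\lambda_\alpha(h)=\cE_\alpha(u)=\rho_\alpha(\mu,\nu)^2\). In particular, \(m(h)<\infty\). Integration by parts gives
\[\wt D_t=e^{-\alpha t}D_t+\alpha\int_0^te^{-\alpha s}D_s\,ds,\qquad D_t=e^{\alpha t}\wt D_t-\alpha\int_0^te^{\alpha s}\wt D_s\,ds.\]
Since \(\alpha T=1\), it follows that
\begin{equation}\label{parts}
\sup_{t\le T}|\wt D_t|\ \le\ \sup_{t\le T}|D_t|\ \le\ (2e-1)\sup_{t\le T}|\wt D_t|.
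\end{equation}

\emph{Upper bound.} The set \(\{w\in\cF:w\ge|u|\ m\text{-a.e.}\}\) is closed and convex, and it contains \(|u|\). Let \(v\) be its element of least \(\cE_\alpha\)-norm, so that
\[\cE_\alpha(v)\le\cE_\alpha(|u|)\le\cE_\alpha(u).\]
For non-negative \(w\in\cF\) and \(\varepsilon>0\), the function \(v+\varepsilon w\) lies in the same set, so minimality gives \(\cE_\alpha(v,w)\ge0\). By \ref{F3}, \(v=U_\alpha\eta\) with \(\eta\in\cS_0\). Let \(C\) be the PCAF of \(\eta\). Then \(|u|\le u_C\) q.e.\ by \ref{F2}. Applying \eqref{markov} to \(A\), \(B\) and \(C\), we find that, for each \(t\), \(\PP_x\)-a.s.,
\[|\wt D_t|=\big|\E_x[\wt D_\infty\mid\cM_t]-e^{-\alpha t}u(X_t)\big|\le\E_x\big[\,|\wt D_\infty|+\wt C_\infty\ \big|\ \cM_t\big].\]
The right side is a martingale and \(\wt D\) is continuous. Doob's inequality over rational times therefore gives
\[\E_x\Big[\sup_{t\ge0}\wt D_t^2\Big]\le4\,\E_x\big[(|\wt D_\infty|+\wt C_\infty)^2\big]\le8h(x)+8\,\E_x\big[\wt C_\infty^2\big].\]
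By \eqref{parts} and \((2e-1)^2<20\), we obtain \(g\le160\,(h+\E_\cdot[\wt C_\infty^2])\). We now apply \(\lambda_\alpha\) and use Proposition \ref{energy} for the pair \((\eta,0)\):
\[\lambda_\alpha(g)\le160\big(\cE_\alpha(u)+\cE_\alpha(v)\big)\le320\,\rho_\alpha(\mu,\nu)^2.\]

\emph{Lower bound.} We square the identity \(\wt D_\infty=\wt D_t+e^{-\alpha t}\wt D_\infty\circ\theta_t\) and take expectations. By \eqref{parts} and the Markov property,
\begin{equation}\label{step}
h\le2g+2e^{-2\alpha t}P_th,\qquad0\le t\le T.
\end{equation}
First take \(t=T\) and integrate against \(m\). Since \(m(P_Th)\le m(h)<\infty\) and \(2e^{-2}<1/3\), we get \(m(h)\le3m(g)\). Next, average \eqref{step} over \(t\in[0,T]\). This gives
\[h\le2g+2\alpha R_{2\alpha}h.\]
Lemma \ref{mass}, for the PCAF \(t\wedge\zeta\) and \(f=h\), says that \(2\lambda_\alpha(R_{2\alpha}h)=m(h)\). Therefore
\[\rho_\alpha(\mu,\nu)^2=\lambda_\alpha(h)\le2\lambda_\alpha(g)+\alpha\,m(h)\le2\lambda_\alpha(g)+3\alpha\,m(g)\le5\lambda_\alpha(g).\qedhere\]
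\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix \(T>0\) and put \(\alpha:=1/T\). By \eqref{pot}, \(\rho_\alpha(\mu,\nu)\) is the norm of the linear functional \(w\mapsto\int w\,d\mu-\int w\,d\nu\) on \((\cF,\cE_\alpha)\). Since \((1\wedge\alpha)\cE_1(w)\le\cE_\alpha(w)\le(1\vee\alpha)\cE_1(w)\), we have
\[(1\wedge T)\rho^2\le\rho_\alpha^2\le(1\vee T)\rho^2.\]
Also, \(\lambda_\alpha\) lies between \(\alpha\wedge\frac12\) and \(\alpha\vee\frac12\) times \(m+\kappa+\nu_0\). Theorem \ref{lip} thus gives a constant \(c_T\in(0,\infty)\), depending only on \(T\), such that
\begin{equation}\label{bilip}
c_T^{-1}\rho(\mu,\nu)^2\le\E_{m+\kappa+\nu_0}\Big[\sup_{0\le t\le T}|A_t-B_t|^2\Big]\le c_T\,\rho(\mu,\nu)^2
\end{equation}
for all \(\mu,\nu\in\cS_0\) with PCAFs \(A,B\). Applying this to \((\mu_n,\mu)\) proves both implications.
\end{proof}

By \eqref{bilip}, it is enough to check the convergence in Theorem \ref{main} for a single \(T>0\). In \cite{O}, this was obtained for conservative processes. The estimate also identifies the space onto which \(\cS_0\) is mapped homeomorphically.

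\begin{corollary}
Let \(A\) be a PCAF with Revuz measure \(\mu\), and let \(T>0\). Then \(\mu\in\cS_0\) if and only if \(\E_{m+\kappa+\nu_0}[A_T^2]<\infty\).
\end{corollary}

\begin{proof}
Necessity is \eqref{bilip} with \(\nu=0\). For sufficiency, take increasing closed sets \(F_k\) with \(\mathbf 1_{F_k}\mu\in\cS_0\) and \(\mu(E\setminus\bigcup_kF_k)=0\) (\cite[Theorem 2.2.4]{FOT}). The PCAF of \(\mathbf 1_{F_k}\mu\) is \(\int_0^t\mathbf 1_{F_k}(X_s)\,dA_s\le A_t\), so \(c:=\sup_k\rho(\mathbf 1_{F_k}\mu,0)\) is finite by \eqref{bilip}. By \eqref{pot} and monotone convergence, \(\int|w|\,d\mu\le c\sqrt{\cE_1(w)}\) for all \(w\in\cF\cap C_c(E)\). By regularity, \(\mu\) is then finite on compact sets, and so \(\mu\in\cS_0\).
\end{proof}

\section{Examples}\label{secex}
In both examples, \(m\) is the Lebesgue measure and \(L^y\) is the local time with Revuz measure \(\delta_y\).

\begin{example}
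We check Lemma \ref{mass} directly for Brownian motion on \((0,\infty)\) absorbed at \(0\). Here \(\kappa=0\). With \(c:=2\sqrt\alpha\),
\[h(x):=U^{2\alpha}_{L^y}1(x)=\frac1c\big(e^{-c|x-y|}-e^{-c(x+y)}\big),\qquad 2\alpha\,m(h)=1-e^{-cy}.\]
We have \(\PP_x(\zeta\le t)=\PP(|Z|\ge x/\sqrt t)\) for a standard normal \(Z\). The substitution \(x=z\sqrt t\) in \eqref{nu0} and dominated convergence give
\[\nu_0(h)=h'(0+)\int_0^\infty z\,\PP(|Z|\ge z)\,dz=e^{-cy}.\]
The two contributions add up to the mass \(1\) of \(\delta_y\).
\end{example}

\begin{example}
For Brownian motion on \(\mathbb R\), both \(\kappa\) and \(\nu_0\) vanish, and \(U_\alpha\delta_y(x)=e^{-\sqrt{2\alpha}|x-y|}/\sqrt{2\alpha}\). Theorem \ref{lip} gives, for all \(T>0\) and \(x\ne y\),
\[\frac15\ \le\ \frac{\E_m\big[\sup_{t\le T}|L^x_t-L^y_t|^2\big]}{\sqrt2\,T^{3/2}\big(1-e^{-\sqrt{2/T}\,|x-y|}\big)}\ \le\ 320.\]
This is the exact order of the convergence of local times considered in \cite[\S6]{O}.
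\end{example}

\begin{thebibliography}{99}
\bibitem{ALP} A. Ancona, R. Lyons and Y. Peres, Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths, Ann. Probab. 27 (1999), 970--989.
\bibitem{CF} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.
\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilit\'es et potentiel, Chapitres V \`a VIII}, Hermann, 1980.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{KOTU} K. Kuwae, T. Ooi, K. Tsuchida and T. Uemura, Energy integrals and asymmetric co-potentials for closed forms, arXiv:2607.00853.
\bibitem{NTTU} Y. Nishimori, M. Tomisaki, K. Tsuchida and T. Uemura, On a convergence of positive continuous additive functionals in terms of their smooth measures, arXiv:2405.03937.
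\bibitem{N} R. Noda, Continuity of the Revuz correspondence under the absolute continuity condition, arXiv:2501.10994.
\bibitem{O} T. Ooi, Homeomorphism of the Revuz correspondence for finite energy integrals, arXiv:2502.01234.
\bibitem{OTU1} T. Ooi, K. Tsuchida and T. Uemura, Smooth measures and positive continuous additive functionals attached to a compact nest, arXiv:2509.23060.
\bibitem{OTU2} T. Ooi, K. Tsuchida and T. Uemura, Classification and metrization of classes of smooth measures, arXiv:2605.05864.
\bibitem{R} D. Revuz, Mesures associ\'ees aux fonctionnelles additives de Markov I, Trans. Amer. Math. Soc. 148 (1970), 501--531.
\bibitem{X} Z. Xu, Homeomorphism of the Revuz correspondence under Dynkin class assumptions, arXiv:2606.26496.
\end{thebibliography}

\end{document}
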